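\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cut}[1]{{#1}|^{\Lambda}_{\tau}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The Mass Shell of the Nelson Model without Cut-Offs\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the translation invariant massless Nelson model with neither an ultraviolet nor an infrared cut-off. For every non-zero coupling constant and every total momentum $|P|\le1$ we prove that the infrared-dressed fiber Hamiltonian has a unique ground state. It depends continuously on $P$, and it is the norm limit of the dressed ground states with cut-offs, however the two cut-offs are removed. The same holds for all $P\in\R^3$ outside a locally finite, possibly empty, family of spheres. In particular, the mass shell does not end at a Cherenkov threshold: the group velocity is smaller than the speed of light at every momentum. The main step is a non-perturbative regularity theorem for the ground state energy, whose gradient either has a jump of a definite size or is locally H\"older continuous.

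\medskip
\noindent\textbf{Keywords:} Nelson Model, Infrared Catastrophe, Ultraviolet Renormalization, Non-Fock Ground States, Poincar\'e Inequality.
\end{abstract}

\tableofcontents

\section{Introduction and Definition of the Model}

The massless Nelson model couples a non-relativistic particle linearly to a field of massless scalar bosons. Its ultraviolet divergence is cured by subtracting a constant \cite{Ne,Gr}. Its infrared divergence is more serious, since the Hamiltonians at fixed total momentum $P$ have no ground state in Fock space \cite{F73,Dam,DH}. Following a proposal of Fr\"ohlich \cite{F73,F74}, Pizzo \cite{Pi} showed, for small coupling and a fixed ultraviolet cut-off, that the ground states converge in the infrared limit after a Bogolyubov transformation which depends on the velocity of the particle.

Bachmann, Deckert and Pizzo \cite{BDP} removed both cut-offs. Their multiscale construction requires a sufficiently small coupling constant $g$ and $|P|\le\frac14$. The ultraviolet cut-off is sent to infinity like a large inverse power of the infrared one.

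The closest non-perturbative result is due to Hasler, Hinrichs and Siebert \cite{HHS}. They keep an ultraviolet cut-off, allow any $g$, and find a dressed ground state at those $|P|<1$ where the energy $E(P)$ is twice differentiable. This is the case almost everywhere, and by \cite{AH} at any given $|P|<1$ if $g$ is small enough. They leave open the removal of the ultraviolet cut-off, the uniqueness of the ground state and its continuity in $P$. More recently, Falconi, Hinrichs and Valent\'in Mart\'in \cite{FHV} treated the fiber $P=0$ without cut-offs.

\paragraph{We prove three things, for every $g\ne0$ and without cut-offs:}
(1) The slope of $E$ is smaller than the speed of light at every momentum. This is false for $g=0$. It is consistent with \cite{DFP}, which concerns the disappearance of the embedded mass shell $P^2/2$ for $|P|>1$.

(2) The gradient $\nabla E$ is locally H\"older continuous outside a locally finite family of spheres. None of these spheres meets the ball $|P|\le1$.

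(3) Outside these spheres the dressed fiber Hamiltonian has a unique ground state. It is continuous in $P$ and independent of the way in which the cut-offs are removed.

\medskip
The physical region $|P|\le1$ is thus covered completely. We do not know whether exceptional spheres occur at larger momenta. Unlike \cite{BDP}, we do not obtain expansion formulae for the ground state.

Several ideas come from elsewhere. A jump of $\nabla E$ resembles a first order transition in a one-dimensional system with an inverse square interaction. Our lower bound on the jump is an analogue of the Thouless effect \cite{Th,SS,AN}; see also \cite{Be}. Section~\ref{sec:poincare} adapts the martingale approach to Poincar\'e inequalities \cite{LY}. Existence of ground states by compactness goes back to \cite{GLL} and was used for this model in \cite{HHS}. Appendix~\ref{app:slope} uses the point process representation of Mukherjee and Varadhan \cite{MV}, applied at non-zero momentum by Polzer \cite{Po23,Po26}, and stochastic domination as in \cite{BP,BMSV}. Monotonicity of $E$ in $|P|$ is known for regularized models \cite{Po23,DS}.

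\paragraph{Definition of the model.}
Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, annihilation operators $b(k)$, number operator $N$, field energy $H^f=\int dk\,|k|b^*(k)b(k)$ and field momentum $P^f=\int dk\,k\,b^*(k)b(k)$. For real $h$ we write $b(h)=\int dk\,h(k)b(k)$ and $\Phi(h)=b(h)+b^*(h)$. The mass of the particle and the speed of light are equal to one. We put
\[
\alpha:=\frac{g^2}{4\pi^2},\qquad v(k):=\frac{|g|}{(2\pi)^{3/2}\sqrt{2|k|}}=\Big(\frac{\alpha}{4\pi|k|}\Big)^{1/2},\qquad \beta(k):=\frac{v(k)}{|k|+k^2/2}.
\]
The sign of $g$ is changed by the unitary $(-1)^N$, so we take $g<0$.

Fix a frequency $\kappa>1$, large enough for Proposition~\ref{prop:forms}. For small $|g|$ any $\kappa>1$ will do. Given cut-offs $0<\tau<1$ and $\kappa<\Lambda<\infty$, let $\A:=\{\tau\le|k|<\Lambda\}$ and $\cut\F:=\F(L^2(\A))\subset\F$. The fiber Hamiltonian, with the self-energy subtracted, is
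\[
\cut{H_P}:=\tfrac12(P-P^f)^2+H^f-\Phi(v\one_\A)+\int_{\kappa\le|k|<\Lambda}dk\;v\beta .
\]
We denote by $\cut{E_P}$ the infimum of its spectrum on $\cut\F$.

\paragraph{The dressing transformation.}
For a velocity $|u|<1$ let
\[
f_u(k):=\frac{v(k)}{|k|-u\cdot k}\quad(|k|<\kappa),\qquad f_u(k):=\beta(k)\quad(|k|\ge\kappa).
\]
Let $W_u$ be the Weyl operator with $W_ub(k)W_u^*=b(k)+f_u(k)\one_\A(k)$. It is the product of the Gross transformation and the infrared Bogolyubov transformation. We set $\cut{H^W_{P,u}}:=W_u\,\cut{H_P}\,W_u^*$.

As $\tau\to0$ and $\Lambda\to\infty$, these operators converge in the norm resolvent sense to a self-adjoint operator $H^W_{P,u}$ on $\F$; see Proposition~\ref{prop:forms}. The number $E(P):=\inf\Spec H^W_{P,u}$ does not depend on $u$. It is the bottom of the spectrum of Nelson's renormalized fiber Hamiltonian. Since it depends only on $p=|P|$, we also write $E(p)$.

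\section{Main Results}

\paragraph{The ground state energy.}
The function $E(P)-P^2/2$ is concave. Hence $E$ has left and right derivatives $u_-(p)\ge u_+(p)$ at every $p>0$. We define
\[
\mathcal Z:=\{p>0\,|\,u_-(p)\ne u_+(p)\},\qquad \mathcal P:=\{P\in\R^3\,|\,|P|\notin\mathcal Z\},\qquad p_*:=\frac{1+2\alpha/3}{\sqrt{1+\alpha}}>1 .
\]

\begin{theorem}\label{thm:energy}
For every $g\neq0$ the following holds.
\begin{enumerate}[(i)]
\item For $0\le p<p'$,
\[
0\le E(p')-E(p)\le\frac{p'^2-p^2}{2(1+2\alpha/3)}.
\]
\item For every $R$ there is $\eta>0$ such that $E$ is $(1-\eta)$-Lipschitz on $\{|P|\le R\}$.
\item At every $p\in\mathcal Z$,
\begin{equation}\label{eq:jump}
\frac\alpha2\int_{-1}^1dc\,\Big(\frac1{1-u_-(p)c}-\frac1{1-u_+(p)c}\Big)^2\ge1 .
\end{equation}
The set $\mathcal Z$ has finitely many points in every bounded interval, and none in $[0,p_*]$.
\item On $\mathcal P$ the energy is differentiable and $\nabla E$ is locally H\"older continuous.
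\end{enumerate}
\end{theorem}

\paragraph{The mass shell.}
The next theorem extends the second main result of \cite{BDP} to all couplings and to all momenta in $\mathcal P$.

\begin{theorem}\label{thm:main}
Let $g\ne0$ and $P\in\mathcal P$. In particular, any $|P|\le1$ is allowed.
\begin{enumerate}[(i)]
\item For small $\tau$ and large $\Lambda$, the energy $\cut{E_P}$ is differentiable at $P$, with $|\nabla\cut{E_P}|<1$. It is a non-degenerate eigenvalue of
\[
\cut{H^{W'}_P}:=\cut{H^W_{P,u}},\qquad u=\nabla\cut{E_P},
\]
on $\cut\F$. Let $\cut{\phi_P}$ be the normalized eigenvector with $\br{\Omega,\cut{\phi_P}}>0$.
\item As $(\tau,\Lambda)\to(0,\infty)$, with no relation between $\tau$ and $\Lambda$, the operators $\cut{H_P^{W'}}$ converge in the norm resolvent sense to $H^{W'}_P:=H^W_{P,\nabla E(P)}$.
\item $E(P)$ is a non-degenerate eigenvalue of $H^{W'}_P$. In the same limit, $\cut{\phi_P}$ converges in norm to a corresponding eigenvector $\phi_P$.
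\item The convergence is locally uniform in $P\in\mathcal P$, and $P\mapsto\phi_P$ is norm continuous.
\end{enumerate}
\end{theorem}

The strategy is as follows. Section~\ref{sec:discrete} gives a priori bounds. In Section~\ref{sec:poincare} we regard the square of the ground state as a probability measure on boson configurations. We prove a Poincar\'e inequality for it whenever \eqref{eq:jump} fails. In Section~\ref{sec:reg} we deduce that the ground states at two nearby momenta have almost the same distribution of hard bosons, and hence almost the same velocity. The resulting H\"older bound makes the number of dressed soft bosons finite, and Section~\ref{sec:ground} concludes.

\paragraph{Notation.}
\begin{enumerate}
\item We abbreviate $e(P):=\cut{E_P}$, $V:=P-P^f$ and $\br A_\psi:=\br{\psi,A\psi}$ for normalized $\psi$.
\item $B_r(P)$ is the ball of radius $r$ around $P$, and $B_r:=B_r(0)$.
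\item Constants $C,c>0$ may depend on $g$, $\kappa$ and the region of momenta under consideration. Unless indicated, they do not depend on the cut-offs, on the mesh $\mu$ introduced below, or on the scales $r,s,t$.
\end{enumerate}

\section{Tools}

The first tool is a variant of Nelson's construction.

\begin{proposition}\label{prop:forms}
Let $\kappa$ be sufficiently large, depending on $g$ only. Let $\chi:\R^3\to[0,1]$ be radial, and let $f$ be real and supported in $B_\kappa$, with $|f|\le C_0v/|k|$. There are self-adjoint operators $H_P[\chi,f]$, with the form domain of $(P^f)^2+H^f$, such that:
\begin{enumerate}[(i)]
\item $H_P[\chi,f]\ge\frac14H^f-C$ with $C$ independent of $P,\chi,f$ for given $C_0$, and $\br{H_P[\chi,0]}_\Omega=P^2/2$.
\item If $P_n\to P$, and $\chi_n\to\chi$, $f_n\to f$ almost everywhere with the same $C_0$, then the forms converge in the norm of bounded forms on the form domain. The operators converge in the norm resolvent sense.
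\item If $\chi$ decays exponentially and $f\in L^2$, then $H_P[\chi,f]$ is the image of
\[
\tfrac12(P-P^f)^2+H^f-\Phi(\chi v)+\int_{|k|\ge\kappa}dk\,\chi^2v\beta
\]
under the Weyl transformation $b\mapsto b+f+\chi\beta\one_{|k|\ge\kappa}$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:forms}.
\end{proof}

Thus $H^W_{P,u}=H_P[1,f_u\one_{B_\kappa}]$. With cut-offs, the operators for different $u$ and for $f=0$ are unitarily equivalent. Hence $E(P)=\inf\Spec H_P[1,0]$.

We have $e(P)\to E(P)$ as $(\tau,\Lambda)\to(0,\infty)$. The lower bound follows from (ii). For the upper bound, project a trial vector onto $\cut\F$; these projections converge in the form norm. Since $e(P)-P^2/2$ is concave, the convergence is locally uniform. Moreover, $|k|^{1/2}\beta\one_{|k|\ge\kappa}\in L^2$, so (i) and (iii) give
\begin{equation}\label{eq:apriori}
-C\le e(P)\le\tfrac12P^2,\qquad H^f\le C_R\,(\cut{H_P}-e(P)+1)\quad\text{on }\cut\F\text{ for }|P|\le R .
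\end{equation}

We write $\partial e(P)$ for $P$ plus the superdifferential of the concave function $e(P)-P^2/2$, and likewise for the other energies. We use the following standard property of concave functions:
\begin{itemize}
\item[(S)] If $e_n\to e_\infty$ locally uniformly, $P_n\to P$ and $u_n\in\partial e_n(P_n)$, then $(u_n)$ is bounded and its accumulation points lie in $\partial e_\infty(P)$.
\end{itemize}

\paragraph{Discretization.}
Fix the cut-offs. Divide $\A$ into finitely many cells of positive measure and of diameter at most $\mu\tau$, where $\mu\le\frac12$. Choose a point $k$ in each cell and call it a \emph{mode}. Let $v_k^2$ be the integral of $v^2$ over the cell, and let $b_k:=b(v\one_{\rm cell})/v_k$. Replacing every boson momentum in $P^f$ and $H^f$ by the mode of its cell turns $\cut{H_P}$ into an operator $\bar H_P$ on $\cut\F$.

The subspace generated from $\Omega$ by the $b_k^*$ is invariant under $\bar H_P$. It consists of the functions of the occupation numbers $x=(x_k)$, $x_k\in\{0,1,2,\dots\}$, with
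\[
\|\psi\|^2=\sum_x\frac{|\psi(x)|^2}{x!},\qquad (b_k\psi)(x)=\psi(x+1_k).
\]
Here $1_k$ is one boson in the mode $k$. On this subspace
\[
\bar H_P=\tfrac12V^2+\sum_k|k|x_k-\sum_kv_k(b_k+b_k^*)+\text{const},\qquad V=P-\sum_kkx_k .
\]
This operator has compact resolvent and a positivity improving semigroup. So it has a non-degenerate normalized ground state $\psi>0$. Its energy $\bar e(P)$ is smooth, and $\nabla\bar e(P)=\br V_\psi$. The eigenvalue equation shows that $\psi\in D(N^j)$ implies $\psi\in D(N^{j+1/2})$, so $\psi$ lies in the domain of every power of $N$.

A strictly positive eigenvector of a positivity preserving semigroup is a ground state. Therefore $\psi$ is also a ground state of $\bar H_P$ on all of $\cut\F$.

Let $\Pi_s$ be the projection onto the configurations with no boson in the modes $|k|\ge s$. All of the above applies equally to $\bar H_P+\lambda\Pi_s$ for $0\le\lambda\le1$.

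\begin{remark}
The mesh is always chosen last. Statements about the discretized model are meant for sufficiently small $\mu$, depending on all other parameters, and $o(1)$ refers to $\mu\to0$. Sums over modes are then Riemann sums. We repeatedly use $\int_{s\le|k|<t}dk\,v^2/k^2=\alpha\log(t/s)$.
\end{remark}

\begin{lemma}\label{lem:disc}
Locally uniformly in $P$, we have $\bar e(P)=e(P)+o(1)$, and the ground state $\psi$ of $\bar H_P+\lambda\Pi_s$ satisfies
\[
\br{\cut{H_P}-e(P)}_\psi\le\lambda+o(1),\qquad \br{H^f}_\psi\le C .
\]
Moreover, $\bar e\ge-C_{\tau,\Lambda}$ on $\R^3$.
\end{lemma}
\begin{proof}
The difference $\bar H_P-\cut{H_P}$ is a multiplication operator bounded by $C\mu(1+H^f)^2$. The operator $H^f$ is bounded relative to both Hamiltonians, with constants that depend on the cut-offs but not on $\mu$. So the difference has expectation $o(1)$ in $\psi$, and also in the spectral subspace $[e(P),e(P)+\mu]$ of $\cut{H_P}$. The variational principle and \eqref{eq:apriori} give the first claims. The last one follows by dropping $V^2/2$ and completing the square.
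\end{proof}

\section{Ground States of the Discretized Hamiltonians}\label{sec:discrete}

\begin{lemma}\label{lem:pull}
Let $\psi$ be the ground state of $\bar H_P$ and let $\bar u=\nabla\bar e(P)$. For every mode $k$, the operator $A_k:=\bar H_{P-k}+|k|-\bar e(P)$ is strictly positive, $A_kb_k\psi=v_k\psi$, and
\begin{equation}\label{eq:twosided}
0<\frac{v_k}{|k|-k\cdot\bar u+k^2/2}\le\br{\psi,b_k\psi}\le\|b_k\psi\|\le\frac{v_k}{|k|+\bar e(P-k)-\bar e(P)} .
\end{equation}
\end{lemma}
\begin{proof}
The equation is the pull-through formula $b_k\bar H_P=(\bar H_{P-k}+|k|)b_k-v_k$. Pairing it with the positive ground state of $A_k$ shows that $A_k>0$. Then \eqref{eq:twosided} follows from $\br{A_k^{-1}}_\psi\ge\br{A_k}_\psi^{-1}$ and the norm bound on $A_k^{-1}$.
\end{proof}

The next proposition excludes a Cherenkov threshold. The reason is that the boson cloud of a particle moving at the speed of light would have infinite energy.

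\begin{proposition}\label{prop:lip}
For every $R$ there are $\eta,\tau_0\in(0,\frac12)$ such that, for $\tau\le\tau_0$ and all $\Lambda$,
\begin{equation}\label{eq:lip}
e(P-q)\ge e(P)-(1-\eta)|q|\qquad(|P|\le R,\ q\in\R^3).
\end{equation}
The same inequality holds for $\bar e$, up to an error $o(1)$ that is uniform in $q$.
\end{proposition}
\begin{proof}
Suppose that $|\bar u|\ge1-\eta$ at some $|P|\le R$. We use \eqref{eq:twosided} for the modes with $|k|\le1$ and $k\cdot\bar u\ge0$. Together with Lemma~\ref{lem:disc} it gives
\[
C\ge\sum_k|k|\,\|b_k\psi\|^2\ge\frac\alpha2\int_\tau^1\!d\rho\int_0^1\!\frac{dc}{(1-(1-\eta)c+\rho/2)^2}-o(1)\ge\frac{2\alpha}3\log\frac{2\eta+1}{2\eta+\tau}-o(1).
\]
This is impossible if $\eta$ and $\tau$ are small. Hence $\bar e$, and therefore $e$, is $(1-\eta)$-Lipschitz on $B_R$.

By \eqref{eq:apriori}, $e(P-q)-e(P)\ge-C_R$ for all $q$. So \eqref{eq:lip} is trivial for $|q|\ge2C_R$. For the other $q$ we use the Lipschitz bound on a ball of radius larger than $R+2C_R$. For $\bar e$, the inequality is trivial when $|q|$ exceeds a constant depending on the cut-offs. Otherwise it follows from Lemma~\ref{lem:disc}.
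\end{proof}

From now on $|P|\le R$ and $\tau\le\tau_0$.

\paragraph{The ground state process.}
Let $\EE$ denote the expectation in the probability measure $\pi(x)=\psi(x)^2/x!$, and let $\|\cdot\|_p$ be the corresponding norms. For a configuration $h$ we put
\[
y_h(x):=\frac{\psi(x+h)}{\psi(x)},\qquad y_k:=y_{1_k},\qquad D_kG(x):=G(x+1_k)-G(x).
\]
Direct computation gives
\begin{gather}
\EE[x_kG]=\EE[y_k^2\,G(\cdot+1_k)],\label{eq:palm}\\
\D(G):=\br{G\psi,(\bar H_P-\bar e(P))G\psi}=\sum_k\D_k(G),\qquad \D_k(G):=v_k\,\EE[y_k(D_kG)^2].\label{eq:dir}
\end{gather}
The operator $-\psi^{-1}(\bar H_P-\bar e(P))\psi$ generates a Markov chain $x(\sigma)$ that is reversible with respect to $\pi$. We have $\bar H_{P-q}=\bar H_P-q\cdot V+q^2/2$. Hence the Feynman--Kac semigroup
\[
T^q_\sigma G(x):=\EE_x\Big[\exp\Big(\int_0^\sigma q\cdot V(x(\sigma'))\,d\sigma'\Big)G(x(\sigma))\Big]
\]
satisfies
\begin{equation}\label{eq:FK}
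\|T^q_\sigma\|_{2\to2}=\exp\big[\sigma\big(\bar e(P)-\bar e(P-q)+q^2/2\big)\big].
\end{equation}
The same formulae hold for $\bar H_P+\lambda\Pi_s$, with its own ground state and its own energy $\bar e_\lambda\in[\bar e,\bar e+\lambda]$.

\begin{lemma}\label{lem:multi}
Let $0<s\le1$ and $0\le\lambda\le\eta s/8$, and let $\psi$ be the ground state of $\bar H_P+\lambda\Pi_s$. Let $h$ be a configuration, supported in the modes $|k|\ge s$ if $\lambda>0$, and put $|h|:=\sum_kh_k|k|$. If $p\ge2$ and $(p-2)|h|\le\eta$, then
\[
\|y_h\|_p\le\prod_k\Big(\frac{4v_k}{\eta|k|}\Big)^{h_k}.
\]
\end{lemma}
\begin{proof}
Let $h\ne0$, $q=\sum_k h_kk$ and $b^h=\prod_k b_k^{h_k}$. Since $\lambda b^h\Pi_s=0$, the pull-through formula reads
\[
(\bar H_{P-q}+|h|-\bar e_\lambda(P))\,b^h\psi=\sum_kh_kv_k\,b^{h-1_k}\psi .
\]
The operator on the left is strictly positive by \eqref{eq:lip}. Therefore, pointwise,
\[
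y_h\le\int_0^\infty d\sigma\,e^{-\sigma(|h|+q^2/2-\lambda)}\,T^q_\sigma\Big(\sum_kh_kv_ky_{h-1_k}\Big).
\]
For $G\geq0$, Jensen's inequality gives $(T^q_\sigma G)^{p/2}\le T^{pq/2}_\sigma(G^{p/2})$. With \eqref{eq:FK} and \eqref{eq:lip} we obtain
\[
\|T^q_\sigma\|_{p\to p}\le\exp\big[\sigma\big(\lambda+(1-\eta)|q|+pq^2/4+o(1)\big)\big].
\]
As $|q|\le|h|$, the integrand decays in $L^p$ at a rate of at least
\[
\eta|h|-2\lambda-(p-2)|h|^2/4-o(1)\ge\eta|h|/4 .
\]
Hence $\|y_h\|_p\le\frac4{\eta|h|}\sum_kh_kv_k\|y_{h-1_k}\|_p$, and the claim follows by induction.
\end{proof}

Take $\lambda=0$ and $p=2$, and note that $\EE\prod_k\binom{x_k}{h_k}=\|y_h\|_2^2/h!$. With $Y_s:=\sum_{|k|<s}|k|x_k$ we find, for $s\le1$,
\begin{equation}\label{eq:moments}
\sum_k\pi(x_k\ge2)=o(1),\qquad \EE\,e^{Y_s/s}\le\exp\Big(\sum_{|k|<s}(e^{|k|/s}-1)\frac{16v_k^2}{\eta^2k^2}\Big)\le C .
\end{equation}

The following inequality takes the place of a spectral gap for the hard bosons.

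\begin{proposition}\label{prop:vacuum}
There are $c>0$ and $a\ge1$ such that, for $0<s\le1$,
\[
\bar H_P-\bar e(P)+\Pi_s\ge cs^a .
\]
\end{proposition}
\begin{proof}
Let $\psi$ be the ground state of $\bar H_P+\lambda\Pi_s$ with $\lambda=\eta s/8$. By Lemma~\ref{lem:disc} there is a constant $M\ge1$ with $\pi(\sum_k|k|x_k\le M)\ge\frac12$. Put $p=2+\eta/M$. We sum over the configurations $h$ in the modes $|k|\ge s$ with $|h|\le M$. H\"older's inequality and Lemma~\ref{lem:multi} give
\[
\frac12\le\sum_h\frac{\EE[\Pi_sy_h^2]}{h!}\le\br{\Pi_s}_\psi^{1-2/p}\exp\Big(\sum_{s\le|k|\le M}\frac{16v_k^2}{\eta^2k^2}\Big)\le C\br{\Pi_s}_\psi^{1-2/p}s^{-C}.
\]
Finally, $\bar H_P-\bar e(P)+\Pi_s\ge\bar e_\lambda(P)-\bar e(P)\ge\lambda\br{\Pi_s}_\psi$.
\end{proof}

\section{A Poincar\'e Inequality across the Infrared Scales}\label{sec:poincare}

Fix $P_0\in\R^3$. By Proposition~\ref{prop:lip}, $\partial E(P_0)$ is a compact subset of the open unit ball. Let $w(q):=\max\{q\cdot u\,|\,u\in\partial E(P_0)\}$ and
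\[
\vartheta(P_0):=\frac\alpha{4\pi}\int_{S^2}dn\,\Big(\frac1{1-w(n)}-\frac1{1+w(-n)}\Big)^2 .
\]
For $p=|P_0|>0$, the set $\partial E(P_0)$ is the radial segment between $u_+(p)$ and $u_-(p)$. So $\vartheta(P_0)$ is the left-hand side of \eqref{eq:jump}.

\begin{remark}
Throughout this section we assume $\vartheta(P_0)<1$.
\end{remark}

\paragraph{Preliminaries.}
For $\varepsilon>0$ let $w_\varepsilon(q):=w(q)+\varepsilon|q|$ and
\[
y_k^+:=\frac{(1+\varepsilon)v_k}{|k|-w_\varepsilon(k)},\qquad y_k^-:=\frac{v_k}{(1+\varepsilon)(|k|+w_\varepsilon(-k)+\varepsilon|k|)} .
\]
We fix $\varepsilon<1$ so small that $cv_k/|k|\le y_k^-\le y_k^+\le Cv_k/|k|$ and that, for some $\theta\in(0,1)$ and all $t\le t'$,
\begin{equation}\label{eq:theta}
\sum_{t\le|k|<t'}d_k\le\theta\log\frac{t'}t+o(1),\qquad d_k:=(1+\varepsilon)(y_k^+-y_k^-)^2 .
\end{equation}
By (S) there are $q_0\in(0,\varepsilon/2]$, $\tau_0$ and $\Lambda_0$ with the following property. For $\tau\le\tau_0$ and $\Lambda\ge\Lambda_0$, all supergradients of $e$ on $B_{2q_0}(P_0)$ are within $\varepsilon/2$ of $\partial E(P_0)$. We consider only such cut-offs, and only momenta $P\in B_{q_0}(P_0)$. Then \eqref{eq:FK} gives
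\begin{equation}\label{eq:LD}
\EE\,T^q_\sigma1\le e^{\sigma w_\varepsilon(q)}\qquad(\tau\le|q|\le q_0).
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $\mathcal B_k$ be the event $\{y_k\notin[y_k^-,y_k^+]\}$. For $|k|\le q_0/2$,
\[
\EE\Big[\one_{\mathcal B_k}\Big(1+(y_k/y_k^+)^2+(y_k^-/y_k)^2\Big)\Big]\le Ce^{-c/|k|}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pull}, $y_k=v_k\int_0^\infty d\sigma\,e^{-\sigma(|k|+k^2/2)}T^k_\sigma1$. Put $p=q_0/|k|\ge2$ and $Z_\sigma=\exp\int_0^\sigma k\cdot V\,d\sigma'$. Put also
\[
\omega_1=|k|-w_\varepsilon(k),\qquad \omega_2=|k|+k^2/2+w_\varepsilon(-k).
\]
Then
\[
\frac{\omega_1y_k}{v_k}\le\int_0^\infty \!d\sigma\,\omega_1e^{-\omega_1\sigma}\,\EE_x\big[e^{-\sigma w_\varepsilon(k)}Z_\sigma\big],\qquad
\frac{\omega_2y_k}{v_k}=\int_0^\infty\! d\sigma\,\omega_2e^{-\omega_2\sigma}\,\EE_x\big[e^{\sigma w_\varepsilon(-k)}Z_\sigma\big].
\]
We apply Jensen's inequality to the $p$-th power of the first expression and to the $(-p)$-th power of the second. By \eqref{eq:LD} with $q=\pm pk$, both powers have expectation at most one. Hence $\EE(y_k/y_k^+)^p$ and $\EE(y_k^-/y_k)^p$ are at most $(1+\varepsilon)^{-p}$. On $\mathcal B_k$ the larger of the two ratios exceeds one, so the integrand is at most three times its $p$-th power.
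\end{proof}

We need to compare two momenta $P_1,P_2\in B_{q_0}(P_0)$. Let $\psi_1,\psi_2$ be their ground states. For the rest of this section and in the next one, $\EE$ refers to the probability measure $\psi_j(x)^2/(2\,x!)$ on pairs $(j,x)$. Thus $y_k$ and $V$ also depend on $j$, and $\D$ is the average of the two Dirichlet forms. The identities \eqref{eq:palm}, \eqref{eq:dir}, the bounds \eqref{eq:moments} and Lemma~\ref{lem:ratio} remain valid. We write $x_{[s,t)}$ and $x_{\ge s}$ for the occupation numbers of the modes with $s\le|k|<t$ and $|k|\ge s$.

\begin{lemma}\label{lem:gronwall}
Let $0<t\le t'\le q_0/2$, and let $F=F(x)$ be real with $|F|\le1$. Let $\mathcal G$ be generated by the occupation numbers of some modes outside $\{t\le|k|<t'\}$. Then
\[
\EE\Var(F|\mathcal G)\le2\Big(\frac{t'}t\Big)^\theta\EE\Var(F|\mathcal G,x_{[t,t')})+\frac Ct\sum_{t\le|k|<t'}\D_k(F)+\frac Ct\,e^{-c/t'}+o(1).
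\]
\end{lemma}
\begin{proof}
We reveal the modes in $\{t\le|k|<t'\}$ one at a time, in order of increasing $|k|$. Let $\mathcal G_k$ and $\mathcal G_k'$ be the $\sigma$-algebras just before and just after $x_k$ is revealed. Put $U_k=\EE\Var(F|\mathcal G_k)$ and $U_k'=\EE\Var(F|\mathcal G_k')$.

\begin{enumerate}[1.]
\item Given $\mathcal G_k$, let $p(n)$ be the law of $x_k$ and let $G(n)=\EE[F|\mathcal G_k,x_k=n]$. Then
\[
U_k-U_k'=\EE\Var(G(x_k)|\mathcal G_k)\le\EE\big[p(1)(G(1)-G(0))^2\big]+4\,\EE\one_{x_k\ge2}.
\]
Let $\EE_0$ be the expectation given $\mathcal G_k$ and $x_k=0$, and let $F^\circ=F-\EE_0F$. By \eqref{eq:palm},
\[
p(1)=p(0)\,\EE_0y_k^2,\qquad G(1)-G(0)=\frac{\EE_0[y_k^2(D_kF+F^\circ)]}{\EE_0y_k^2}.
\]
\item Since $\EE_0F^\circ=0$, we may subtract $y_k^+y_k^-\,\EE_0F^\circ$ in the numerator. The Cauchy--Schwarz inequality then gives
\[
p(1)(G(1)-G(0))^2\le p(0)\,\EE_0\Big[\Big(y_kD_kF+\Big(y_k-\frac{y_k^+y_k^-}{y_k}\Big)F^\circ\Big)^2\Big].
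\]
Outside $\mathcal B_k$ we have $|y_k-y_k^+y_k^-/y_k|\le y_k^+-y_k^-$ and $y_k^2\le Cv_ky_k/|k|$. Also $p(0)\EE_0(F^\circ)^2\le\Var(F|\mathcal G_k)$. We use $(A+B)^2\le(1+\varepsilon^{-1})A^2+(1+\varepsilon)B^2$, and Lemma~\ref{lem:ratio} on $\mathcal B_k$. This yields
\[
(1-d_k)U_k\le U_k'+\frac C{|k|}\D_k(F)+C\frac{v_k^2}{k^2}e^{-c/|k|}+4\,\EE\one_{x_k\ge2}.
\]
\item We iterate this inequality. Since $\max_k d_k=o(1)$, \eqref{eq:theta} shows that the product of the factors $(1-d_k)^{-1}$ up to the mode $k$ is at most $2(|k|/t)^\theta\le2|k|/t$. Summing the error terms and using \eqref{eq:moments} proves the claim.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Key result.}
Lemma~\ref{lem:gronwall} loses a power of $t'/t$ that is smaller than one. This leaves room for a crude treatment of the harder bosons.

\begin{proposition}\label{prop:poincare}
There is $t_0>0$ such that, for $0<s\le t\le t_0$ and every real function $F$ of $x_{\ge s}$ with $|F|\le1$,
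\[
\EE\Var(F|x_{[s,t)})\le\frac Ct\,\D(F)+t .
\]
\end{proposition}
\begin{proof}
Let $t_2=t^{(1-\theta)/2}$ and $t_1=t_2^{1/(4a)}$, with $a$ from Proposition~\ref{prop:vacuum}. For small $t$ we have $t<t_2<t_1\le q_0/2$. We write $\mathcal N$ for any term bounded by $C_nt^n+o(1)$ for every $n$.

Let $\widetilde F$ be the function $\EE[F|x_{[s,t_2)},x_{\ge t_1}]$ evaluated at $x_{\ge t_1}=0$. It depends on $x_{[s,t_2)}$ only. Put $G=F-\widetilde F$, so that $|G|\le2$. Proposition~\ref{prop:vacuum}, applied to $G\psi_1$ and $G\psi_2$, gives
\begin{equation}\label{eq:useVac}
ct_2^{1/4}\,\EE G^2\le\D(G)+\EE[\Pi_{t_1}G^2].
\end{equation}
\begin{enumerate}[1.]
\item We apply Lemma~\ref{lem:gronwall} to the window $[t_2,t_1)$. The first term on its right-hand side vanishes, because $F$ depends on $x_{\ge s}$ only. Thus
\[
\EE[\Pi_{t_1}G^2]\le\EE\Var(F|x_{[s,t_2)},x_{\ge t_1})\le Ct_2^{-1}\D(F)+\mathcal N .
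\]
\item For $|k|\ge t_2$ we have $\D_k(G)=\D_k(F)$. For $|k|<t_2$ we use $(D_kG)^2\le2G^2+2G(\cdot+1_k)^2$. Outside $\mathcal B_k$, both $v_ky_k\le Cv_k^2/|k|$ and $v_ky_k\le C|k|y_k^2$ hold. Hence \eqref{eq:palm} and Lemma~\ref{lem:ratio} give
\[
\sum_{|k|<t_2}\D_k(G)\le Ct_2\,\EE G^2+C\,\EE[Y_{t_2}G^2]+\mathcal N\le Ct_2^{1/2}\,\EE G^2+\mathcal N .
\]
In the last step we used \eqref{eq:moments} on the event $Y_{t_2}>t_2^{1/2}$.
\item For small $t$, the term $Ct_2^{1/2}\EE G^2$ is absorbed by the left-hand side of \eqref{eq:useVac}. Therefore
\[
\EE\Var(F|x_{[s,t_2)})\le\EE G^2\le Ct_2^{-5/4}\D(F)+\mathcal N .
\]
\end{enumerate}
Finally, we apply Lemma~\ref{lem:gronwall} to the window $[t,t_2)$. The claim follows since $(t_2/t)^\theta t_2^{-5/4}\le t^{-\theta}t_2^{-2}=t^{-1}$.
\end{proof}

\section{Regularity of the Mass Shell}\label{sec:reg}

\begin{theorem}\label{thm:holder}
Assume $\vartheta(P_0)<1$. There are $\nu\in(0,1)$ and a ball around $P_0$ on which, for all $\tau\le\tau_0$ and $\Lambda\ge\Lambda_0$, the energy $e$ is differentiable and
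\[
|\nabla e(P)-\nabla e(P')|\le C|P-P'|^\nu .
\]
The same holds for $E$.
\end{theorem}
\begin{proof}
Fix $P_*\in B_{q_0/2}(P_0)$. Let $\delta(r)$ be the supremum of $|\nabla e(P)-\nabla e(P')|$ over the points of differentiability in $B_r(P_*)$. We shall find $\gamma\le\frac12$ and $r_0>0$, independent of $P_*$ and of the cut-offs, such that
\begin{equation}\label{eq:improve}
\delta(\gamma r)\le\tfrac12\big(\delta(2r)+r\big)\qquad(r\le r_0).
\end{equation}
Then $\delta(r)+r$ is at least halved when $r$ is multiplied by $\gamma/2$. So $\delta(r)\le Cr^\nu$, which proves the theorem for $e$. The statement for $E$ follows in the limit.

Let $K\ge2$ be an integer, to be chosen at the end, and let $\gamma=K^{-K-1}$. Constants will not depend on $K$. Let $P_1,P_2\in B_{\gamma r}(P_*)$ be points of differentiability of $e$, and put
\[
u:=\nabla e(P_1),\qquad \delta:=\delta(2r)+r\le3 .
\]
By (S), the velocities $\bar u_j:=\nabla\bar e(P_j)$ satisfy $\bar u_j=\nabla e(P_j)+o(1)$. In particular, $|\bar u_j-u|\le\delta$.

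Let $\ell=1$ for $j=1$ and $\ell=-1$ for $j=2$. For $\gamma r\le s\le r/2$ define
\[
F_s:=\EE[\ell\,|\,x_{\ge s}].
\]
This function has mean zero. It measures how well the bosons above the frequency $s$ distinguish $\psi_1$ from $\psi_2$.

\medskip\noindent\textbf{1. A bound on the velocity operator.}
For a unit vector $n$ we have
\[
\bar H_{P_j}\mp rn\cdot V+r^2/2\ge\bar e(P_j\mp rn)\ge\bar e(P_j)\mp rn\cdot u-r\delta(2r)-o(1).
\]
Hence
\begin{equation}\label{eq:flat}
\pm\, n\cdot(V-u)\le r^{-1}(\bar H_{P_j}-\bar e(P_j))+\delta .
\end{equation}
An inequality $\pm B\le A$ implies $|\br{\varphi,B\varphi'}|\le\|A^{1/2}\varphi\|\,\|A^{1/2}\varphi'\|$. Taking $\varphi=G\psi_j$ and $\varphi'=\psi_j$, we get for bounded $G$
\begin{equation}\label{eq:bilinear}
|\EE[G\,(V-u)]|\le\big(\delta\,\D(G)/r\big)^{1/2}+\delta\,\|G\|_2 .
\end{equation}

\medskip\noindent\textbf{2. Replacing the soft bosons by a coherent state.}
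Let $\varphi_j(x_{\ge s})$ be the norm of $\psi_j$ in the variables with $|k|<s$. Let $\omega_k=|k|-u\cdot k$. Let $\Xi$ be the normalized coherent ground state of
\[
H^<:=\sum_{|k|<s}\big(\omega_kx_k-v_k(b_k+b_k^*)\big),
\]
and put $\chi_j=\varphi_j\otimes\Xi$. We claim that
\begin{equation}\label{eq:trial}
\br{\bar H_{P_j}-\bar e(P_j)}_{\chi_j}\le Cs\delta .
\end{equation}
Write $P^<=\sum_{|k|<s}kx_k$. Then
\[
\bar H_{P_j}=H^{\ge}+H^<-J,\qquad J:=P^<\cdot(V-u)+\tfrac12(P^<)^2,
\]
where $H^\ge$ is the Hamiltonian at momentum $P_j$ of the modes $|k|\ge s$ alone. Passing from $\psi_j$ to $\chi_j$ does not increase $\br{H^\ge}$, by the Cauchy--Schwarz inequality. It does not increase $\br{H^<}$ either. So it suffices to bound $\br J_{\psi_j}-\br J_{\chi_j}$ from above.

In both states $\br{(P^<)^2}\le Cs^2\le Cs\delta$. For $\psi_j$ this is \eqref{eq:moments}. In $\Xi$ the $x_k$ are independent Poisson variables with means $v_k^2/\omega_k^2$. Since $V+P^<$ depends only on $x_{\geq s}$, the product form of $\chi_j$ gives $|\br J_{\chi_j}|\le Cs\delta$.

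For $\psi_j$, the identity \eqref{eq:palm} gives $\br{P^<\cdot(V-u)}_{\psi_j}\le\sum_{|k|<s}\mathcal V_k$, where we set
\[
\mathcal V_k:=\br{b_k\psi_j,k\cdot(V-u)\,b_k\psi_j},\qquad \mathcal E_k:=\br{b_k\psi_j,(\bar H_{P_j}-\bar e(P_j))\,b_k\psi_j}.
\]
Let $n_k=\|b_k\psi_j\|$. Lemma~\ref{lem:pull} yields $\mathcal E_k-\mathcal V_k+\omega_kn_k^2\le v_kn_k$, and also $v_k\le(\omega_k+2\delta|k|)n_k$. Thus
\[
\mathcal E_k\le\mathcal V_k+2\delta|k|n_k^2 .
\]
On the other hand, $\mathcal V_k\le\frac12\mathcal E_k+\delta|k|n_k^2$ by \eqref{eq:flat}, since $|k|\le r/2$. Together these give $\mathcal V_k\le4\delta|k|n_k^2$. Summing over $k$ and using \eqref{eq:moments} proves \eqref{eq:trial}.

\medskip\noindent\textbf{3. The Dirichlet form of $F_s$.}
We claim that
\begin{equation}\label{eq:DFs}
\D(F_s)\le Cs\delta .
\end{equation}
We have $|P_1-P_2|\le2s$, $\br{P_2-P^f}_{\chi_2}=u+O(\delta)$, and $\bar e(P_1)-\bar e(P_2)=(P_1-P_2)\cdot u+O(s\delta)$. So \eqref{eq:trial} gives $\br{\bar H_{P_1}-\bar e(P_1)}_{\chi_j}\le Cs\delta$ for both values of $j$.

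Write $\varphi_1=\varphi\cos\zeta$ and $\varphi_2=\varphi\sin\zeta$ with $\varphi>0$. Then $F_s=\cos2\zeta$. We add the two energies and subtract the non-negative form of $\bar H_{P_1}-\bar e(P_1)$ at $\varphi\otimes\Xi$. All terms cancel except those that change $x_{\ge s}$. With $x$ running over the configurations of the modes $|k|\ge s$, what remains is
\[
2\sum_{|k|\ge s}v_k\sum_x\frac{\varphi(x)\varphi(x+1_k)}{x!}\big(1-\cos D_k\zeta(x)\big)\le Cs\delta .
\]
Now $(D_kF_s)^2\le8(1-\cos D_k\zeta)$. By the Cauchy--Schwarz inequality in $j$ and in the soft variables,
\[
\D_k(F_s)\le\frac{v_k}2\sum_x\frac{\varphi(x)\varphi(x+1_k)}{x!}(D_kF_s)^2 .
\]
This proves \eqref{eq:DFs}.

\medskip\noindent\textbf{4. The norm of $F_{r/K}$.}
Let $s_i=K^i\gamma r$ for $0\le i\le K$, so that $s_K=r/K$. The $F_{s_i}$ form a reverse martingale bounded by one. Hence there is $i<K$ such that $s=s_i$ and $t=Ks$ satisfy $\|F_s-F_t\|_2^2\le1/K$. Let $r\le\min(t_0,1/K)$. Proposition~\ref{prop:poincare} and \eqref{eq:DFs} give
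\[
\EE\Var(F_t|x_{[s,t)})\le2\,\EE\Var(F_s|x_{[s,t)})+\frac2K\le\frac CK .
\]
We apply Lemma~\ref{lem:gronwall} to $F_t$, with the window $[s,t)$ and trivial $\mathcal G$. The Dirichlet terms vanish, because $F_t$ does not depend on these modes. Thus
\[
\|F_{r/K}\|_2^2\le\|F_t\|_2^2\le CK^{\theta-1}+\frac C{\gamma r}e^{-c/r}+o(1)\le CK^{\theta-1}
\]
for $r\le r_0(K)$.

\medskip\noindent\textbf{5. Conclusion.}
Now let $s=r/K$. We have $\bar u_1-\bar u_2=2\,\EE[\ell\,(V-u)]$. The variable $V-u$ differs from a function of $x_{\ge s}$ by at most $\gamma r+Y_s$. So replacing $\ell$ by $F_s$ costs at most $Cs\le C\delta/K$. By \eqref{eq:bilinear}, \eqref{eq:DFs} and Step~4,
\[
|\bar u_1-\bar u_2|\le C\delta\big(K^{-1}+K^{-1/2}+K^{(\theta-1)/2}\big).
\]
We choose $K$ so that the right-hand side is at most $\delta/2$, and let $\mu\to0$. This proves \eqref{eq:improve}.
\end{proof}

We can now prove the first main result.

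\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Statement (i) is proven in Appendix~\ref{app:slope}. Statement (ii) follows from Proposition~\ref{prop:lip}.

By (i), $E$ is differentiable at $0$. At every point of differentiability $\vartheta=0$. So Theorem~\ref{thm:holder} gives both (iv) and \eqref{eq:jump}.

By (ii), the left-hand side of \eqref{eq:jump} is at most $\alpha\eta^{-4}(u_--u_+)^2$ for $p<R$. Hence every jump in $(0,R)$ has size at least $\eta^2\alpha^{-1/2}$. Since $u_+(p)-p$ is non-increasing and bounded there, the number of jumps is finite.

Finally, let $0<p\le p_*$. By (i), $0\le u_+(p)\le u_-(p)\le u:=(1+\alpha)^{-1/2}$. The mean of $(1-uc)^{-1}$ over $c\in[-1,1]$ exceeds one, and the mean of its square is $(1-u^2)^{-1}$. So the left-hand side of \eqref{eq:jump} is at most
\[
\frac\alpha2\int_{-1}^1dc\,\Big(\frac1{1-uc}-1\Big)^2<\alpha\Big(\frac1{1-u^2}-1\Big)=1 .
\]
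Hence $p\notin\mathcal Z$.
\end{proof}

\section{Ground States of the Transformed Hamiltonians $H^{W'}_P$}\label{sec:ground}

We begin with uniqueness, for which we need a notion of positivity that survives the dressing.

\begin{lemma}\label{lem:unique}
For every $P$ and $|u|<1$, the ground state space of $H^W_{P,u}$ has dimension at most one. A ground state is not orthogonal to $\Omega$. The same holds for $\cut{H^W_{P,u}}$ on $\cut\F$.
\end{lemma}
\begin{proof}
Let $\xi$ be the Poisson process on $\R^3$ with intensity $f_u^2\,dk$. The Wiener--It\^o isometry \cite[Chapter 18]{LP} identifies $\F$ with the square integrable functions of $\xi$. Under it $\Omega=1$ and
\[
(b(k)+f_u(k))G(\xi)=f_u(k)\,G(\xi+\delta_k).
\]
The projection onto $\cut\F$ becomes the conditional expectation given the restriction $\xi_\A$. On $\cut\F$, the map $W_u^*$ multiplies $G(k_1,\dots,k_n)$ by a positive multiple of $\prod_if_u(k_i)$. So non-negative functions of $\xi_\A$ correspond to non-negative Fock wave functions.

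\begin{enumerate}[1.]
\item The semigroup of $\cut{H_P}$ preserves non-negative Fock wave functions. Hence the semigroup of $\cut{H^W_{P,u}}$, composed with the projection onto $\cut\F$, preserves positivity in the Poisson picture. So does its strong limit $e^{-\sigma H^W_{P,u}}$. In particular, the ground state space is spanned by real functions, and the positive and negative parts of a real ground state belong to it.

\item By the pull-through and Duhamel formulae, for non-negative $\psi\in\cut\F$ and $k\in\A$,
\[
b(k)\,e^{-\cut{H_P}}\psi\ge v(k)\int_0^1d\sigma\,e^{-\sigma(\cut{H_{P-k}}+|k|)}\,e^{-(1-\sigma)\cut{H_P}}\psi .
\]
Let $G\ge0$ be a ground state of $H^W_{P,u}$. We conjugate the inequality with $W_u$ and apply it to the projection of $G$. We test it against non-negative vectors in $D(N^{1/2})$ and against bounded non-negative functions of $k$ with compact support in $\R^3\setminus\{0\}$. Removing the cut-offs, we get almost everywhere
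\[
f_u(k)\,G(\xi+\delta_k)\ge v(k)\,(T_kG)(\xi),\qquad T_k:=\int_0^1d\sigma\,e^{-\sigma(H^W_{P-k,u}+|k|-E(P))}.
\]
The operator $T_k$ is positive definite and preserves positivity. For any $S'\subset S:=\{G>0\}$ of positive measure,
\[
\br{\one_{S'}G,T_kG}\ge\br{\one_{S'}G,T_k\one_{S'}G}>0 .
\]
So $T_kG>0$ on $S$. Thus, up to null sets, $S$ is stable under adding a point.

\item Two such sets $S_1,S_2$ of positive measure intersect in a set of positive measure. Indeed, by martingale convergence there is an annulus $\A$ for which both sets
\[
S_i^\A:=\{\xi_\A\,|\,\mathbb P(S_i|\xi_\A)>1/2\}
\]
have positive measure. They are again stable under adding points. The union of two independent copies of $\xi_\A$ therefore lies in $S_1^\A\cap S_2^\A$ with positive probability. Its law is equivalent to that of $\xi_\A$, since the intensity of $\A$ is finite. On $S_1^\A\cap S_2^\A$ the conditional probability of $S_1\cap S_2$ is positive.
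\end{enumerate}
Consequently every real ground state has a definite sign, and no two of them are orthogonal. The proof with cut-offs is the same, without the limits.
\end{proof}

Fix $P_0\in\mathcal P$, and let $U$ be a closed ball around $P_0$ in the interior of the ball of Theorem~\ref{thm:holder}. Consider a sequence $(\tau_n,\Lambda_n,P_n)$ with $\tau_n\le\tau_0$, $\Lambda_n\ge\Lambda_0$ and $P_n\in U$. We assume that it is either constant or converges to $(0,\infty,P)$.

Let $e_n$ be the corresponding energies and let $u_n=\nabla e_n(P_n)$. In the second case $u_n\to\nabla E(P)$ by (S). Let $\psi_n$ be the ground state of the discretized Hamiltonian, with meshes $\mu_n\to0$ sufficiently fast, and put $\phi_n:=W_{u_n}\psi_n$.

\begin{lemma}\label{lem:compact}
The sequence $(\phi_n)$ is relatively compact in $\F$.
\end{lemma}
\begin{proof}
Let $f_n=f_{u_n}\one_{\A_n}$ and $\Theta_n(k):=(b(k)-f_n(k))\psi_n$, so that $b(k)\phi_n=W_{u_n}\Theta_n(k)$. If $k$ lies in the cell of the mode $\bar k$, then $b(k)\psi_n=v(k)A_{\bar k}^{-1}\psi_n$ by Lemma~\ref{lem:pull}.
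\begin{enumerate}[1.]
\item Let $k\in\A_n$ be small. By Theorem~\ref{thm:holder} and \eqref{eq:twosided}, both $\br{\psi_n,b(k)\psi_n}$ and $\|b(k)\psi_n\|$ equal $f_n(k)(1+O(|k|^\nu))$. Expanding the square gives $\|\Theta_n(k)\|^2\le C|k|^{\nu-3}$. Hence, for small $s$,
\[
\int_{|k|<s}dk\,\|\Theta_n(k)\|^2\le Cs^\nu .
\]
\item For $L\ge\kappa$, Lemma~\ref{lem:disc} gives
\[
\int_{|k|>L}dk\,\|\Theta_n(k)\|^2\le\frac2L\br{H^f}_{\psi_n}+2\int_{|k|>L}dk\,\beta^2\le\frac CL .
\]
\item Define $A_k$ by the same formula for all $k$ in the shell $s/2\le|k|\le2L$. By Proposition~\ref{prop:lip}, $A_k\ge cs$ there. As in \eqref{eq:flat}, the local boundedness of the energies shows that the components of $V$ are form bounded by $A_k+1$, uniformly in $n$. By the resolvent identity, the maps $k\mapsto A_k^{-1}\psi_n$ are bounded and Lipschitz on the shell, uniformly in $n$. Moreover, $v\one_{\A_n}$ and $f_n$ converge in $L^2$ of the shell.
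\end{enumerate}
It follows that $\br N_{\phi_n}=\int dk\,\|\Theta_n(k)\|^2$ is bounded. Divide the shell into small pieces, and approximate $A_k^{-1}\psi_n$ by a constant on each piece. For every $\epsilon>0$ we then find a finite rank projection $Q$ on $L^2(\R^3)$ with
\[
\limsup_n\br{d\Gamma(1-Q)}_{\phi_n}=\limsup_n\int dk\,\|((1-Q)\Theta_n)(k)\|^2\le\epsilon .
\]
So, for large $n$, the vector $\phi_n$ is close to the finite dimensional space of states with a bounded number of bosons, all in the range of $Q$.
\end{proof}

We can now prove the second main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Differentiability of $e$ and the bound on its gradient follow from Theorem~\ref{thm:holder} and Proposition~\ref{prop:lip}. Statement (ii) follows from (S) and Proposition~\ref{prop:forms}(ii), and it also holds along sequences $P_n\to P$.

Let $H_n$ be the dressed Hamiltonian with parameters $(\tau_n,\Lambda_n,P_n,u_n)$. The vector $\phi_n$ lies in a reducing subspace on which $H_n\ge e_n(P_n)$. By Lemma~\ref{lem:disc}, $\br{H_n-e_n(P_n)}_{\phi_n}\to0$. Hence
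\[
\big\|(H_n+i)^{-1}\phi_n-(e_n(P_n)+i)^{-1}\phi_n\big\|\to0 .
\]
Therefore every accumulation point of $(\phi_n)$ is a normalized ground state of the limiting operator. Its vacuum component is non-negative, since $W_{u_n}^*\Omega$ and $\psi_n$ have non-negative wave functions. By Lemmas~\ref{lem:unique} and~\ref{lem:compact}, there is exactly one accumulation point, and $(\phi_n)$ converges to it.

For a constant sequence this proves (i). It also shows that $\cut{\phi_P}$ is the limit of the dressed discretized ground states.

For a sequence converging to $(0,\infty,P)$, we may therefore choose $\mu_n$ so small that $\|\phi_n-\phi_{P_n}|^{\Lambda_n}_{\tau_n}\|\le1/n$. Then $\phi_{P_n}|^{\Lambda_n}_{\tau_n}\to\phi_P$, which proves (iii). Since this holds for every sequence $P_n\to P$ in $U$, the limit is continuous and the convergence is uniform on $U$. This proves (iv).
\end{proof}

\appendix

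\section{Proof of Proposition~\ref{prop:forms}}\label{app:forms}

Put $V_f:=P-P^f-\Phi(kf)-\int dk\,kf^2$ and $B:=b(k\chi\beta\one_{|k|\ge\kappa})$. We define $H_P[\chi,f]$ by the form
\begin{align*}
\mathfrak q(\varphi):={}&\tfrac12\|V_f\varphi\|^2+\|(H^f)^{1/2}\varphi\|^2+\br{\varphi,\Phi(|k|f-\chi v\one_{B_\kappa})\varphi}+\|\varphi\|^2\!\int dk\,(|k|f^2-2\chi vf)\\
&-2\operatorname{Re}\br{V_f\varphi,B\varphi}+\|B\varphi\|^2+\operatorname{Re}\br{\varphi,B\cdot B\varphi}.
\end{align*}
Under the hypotheses of (iii), this is the result of shifting $b$ and normal ordering the terms in $B$, as in \cite{Ne}. The remaining linear terms above the frequency $\kappa$ cancel because $(|k|+k^2/2)\beta=v$. The constant above $\kappa$ cancels the counterterm, and $\int_{|k|\geq\kappa} dk\,k\chi^2\beta^2=0$ because $\chi$ is radial.

We use the standard estimates
\[
\|b(h)\varphi\|\le\||k|^{-1/2}h\|\,\|(H^f)^{1/2}\varphi\|,\qquad \|b^*(h)\varphi\|\le\|b(h)\varphi\|+\|h\|\,\|\varphi\| .
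\]
We also use Nelson's estimate \cite[Lemma 5]{Ne}; see also \cite[Appendix A]{BDP}. For $h_1,h_2$ supported in $|k|\ge1$, it reads
\[
|\br{\varphi,b(h_1)b(h_2)\varphi}|\le C\||k|^{-1/4}h_1\|\,\||k|^{-1/4}h_2\|\,\|(H^f+1)^{1/2}\varphi\|^2 .
\]
The norms of $|k|^{1/2}\beta$ and $|k|^{3/4}\beta$ in $L^2(|k|\ge\kappa)$ tend to zero as $\kappa\to\infty$. On $B_\kappa$, the functions $kf$ and $|k|f-\chi v$ are $O(|k|^{-1/2})$. So they are square integrable there, and remain so after division by $|k|^{1/2}$. For large $\kappa$ we obtain
\[
\mathfrak q(\varphi)\ge\tfrac14\|V_f\varphi\|^2+\tfrac14\|(H^f)^{1/2}\varphi\|^2-C\|\varphi\|^2,
\]
together with a corresponding upper bound. The operator $V_f-(P-P^f)$ is bounded by $(H^f+1)^{1/2}$. Hence $\mathfrak q$ is closed on the stated domain, and (i) holds.

The same estimates, applied to differences, and dominated convergence give the convergence of the forms in (ii). Norm resolvent convergence follows by \cite[Theorem VIII.25]{RS}.\qed

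\section{Proof of Theorem~\ref{thm:energy}(i)}\label{app:slope}

Let $H_P^\epsilon=\frac12(P-P^f)^2+H^f-\Phi(e^{-\epsilon|k|/2}v)$. By Proposition~\ref{prop:forms}, differences of its ground state energies converge to those of $E$ as $\epsilon\to0$. The vector $e^{-H^\epsilon_P}\Omega$ has strictly positive wave functions. Hence
\[
\inf\Spec H_P^\epsilon=-\lim_{T\to\infty}T^{-1}\log Z_T(P),\qquad Z_T(P):=\br{\Omega,e^{-TH^\epsilon_P}\Omega}.
\]
The Feynman--Kac formula (see, e.g., \cite{AH,Po26}) expresses $Z_T$ through a Brownian motion $X$ in $\R^3$ that starts at $0$:
\[
Z_T(P)=\EE\Big[e^{iP\cdot X_T}\exp\Big(\int_{0<s<t<T}\frac{\alpha\,ds\,dt}{|X_t-X_s|^2+(t-s+\epsilon)^2}\Big)\Big].
\]

\begin{enumerate}[1.]
\item We write $1/z=\frac12\int_0^\infty dc\,e^{-cz/2}$, expand the exponential and perform the Gaussian integrals. Consider marked intervals $(J,c)$ with $J=[s,t]\subset[0,T]$, and the finite measure
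\[
d\mathsf m=\tfrac\alpha2\,e^{-c(|J|+\epsilon)^2/2}\,ds\,dt\,dc .
\]
For a finite collection $\xi=\{(J_i,c_i)\}$, define on $L^2[0,T]$
\[
M_\xi:=1+\sum_ic_i|\one_{J_i}\rangle\langle\one_{J_i}|,\qquad \mathcal R(\xi):=\br{1,M_\xi^{-1}1}.
\]
Up to a factor independent of $P$, $Z_T(P)$ is the expectation of $(\det M_\xi)^{-3/2}e^{-P^2\mathcal R(\xi)/2}$ in the Poisson process with intensity $\mathsf m$. With $p=|P|$, it follows that $-\partial_p\log Z_T=p\br{\mathcal R}\ge0$. Here $\br\cdot$ is the expectation in the correspondingly weighted process.

\item Adding a point $(J,c)$ decreases $\mathcal R$. It multiplies the determinant by
\[
1+c\br{\one_J,M_\xi^{-1}\one_J}\le1+c|J| .
\]
So the weighted process has an increasing density with respect to the Poisson process of intensity $d\mathsf m'=(1+c|J|)^{-3/2}d\mathsf m$. This density is square integrable because $\epsilon>0$.

By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, increasing square integrable functions of a Poisson process are positively correlated. Hence $\br{\mathcal R}\le\EE'\mathcal R$, where $\EE'$ refers to the intensity $\mathsf m'$.

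\item We have the variational formula
\[
\mathcal R(\xi)=\min_{(j_i)}\Big[\Big\|1-\sum_ij_i\one_{J_i}\Big\|^2+\sum_i\frac{j_i^2}{c_i}\Big].
\]
Define
\[
A_\epsilon:=\frac\alpha2\int_0^\infty\!dl\int_0^\infty\!dc\;e^{-c(l+\epsilon)^2/2}\frac{cl^2}{(1+cl)^{5/2}},\qquad j_i:=\frac1{1+A_\epsilon}\,\frac{c_i|J_i|}{1+c_i|J_i|}.
\]
Far from the endpoints of $[0,T]$, the mean of $1-\sum_i j_i\one_{J_i}(t)$ tends to $(1+A_\epsilon)^{-1}$, and it always lies in $[0,1]$. Its variance and the term $\sum_i j_i^2/c_i$ together contribute at most $A_\epsilon(1+A_\epsilon)^{-2}$ per unit time. Thus
\[
\limsup_{T\to\infty}T^{-1}\EE'\mathcal R\le\frac1{(1+A_\epsilon)^2}+\frac{A_\epsilon}{(1+A_\epsilon)^2}=\frac1{1+A_\epsilon}.
\]
By monotone convergence and the substitution $z=cl$,
\[
\lim_{\epsilon\to0}A_\epsilon=\alpha\int_0^\infty dz\,(1+z)^{-5/2}=\frac{2\alpha}3 .
\]
\end{enumerate}
We integrate $0\le-\partial_p\log Z_T\le p\,\EE'\mathcal R$ from $p$ to $p'$. Letting first $T\to\infty$ and then $\epsilon\to0$ proves the claim.\qed

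\begin{thebibliography}{BMSV}\small
\bibitem[AH]{AH} A. Abdesselam, D. Hasler. Analyticity of the ground state energy for massless Nelson models. \emph{Comm. Math. Phys.} 310 (2012), 511--536.
\bibitem[AN]{AN} M. Aizenman, C. M. Newman. Discontinuity of the percolation density in one dimensional $1/|x-y|^2$ percolation models. \emph{Comm. Math. Phys.} 107 (1986), 611--647.
\bibitem[BDP]{BDP} S. Bachmann, D.-A. Deckert, A. Pizzo. The mass shell of the Nelson model without cut-offs. \emph{J. Funct. Anal.} 263 (2012); arXiv:1104.3271.
\bibitem[BMSV]{BMSV} R. Bazaes, C. Mukherjee, M. Sellke, S. R. S. Varadhan. Effective mass of the Fr\"ohlich polaron and the Landau--Pekar--Spohn conjecture. arXiv:2307.13058.
\bibitem[Be]{Be} H. Berbee. Chains with infinite connections: uniqueness and Markov representation. \emph{Probab. Theory Related Fields} 76 (1987), 243--253.
\bibitem[BP]{BP} V. Betz, S. Polzer. Effective mass of the polaron: a lower bound. arXiv:2201.06445.
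\bibitem[Da]{Dam} T. N. Dam. Non-existence of ground states in the translation invariant Nelson model. arXiv:1808.00088.
\bibitem[DH]{DH} T. N. Dam, B. Hinrichs. Absence of ground states in the renormalized massless translation-invariant Nelson model. arXiv:1909.07661.
\bibitem[DFP]{DFP} W. De Roeck, J. Fr\"ohlich, A. Pizzo. Absence of embedded mass shells: Cerenkov radiation and quantum friction. arXiv:1001.0688.
\bibitem[DS]{DS} D. Desio, R. Seiringer. Dyson expansion for form-bounded perturbations and applications to the polaron problem. arXiv:2512.13443.
\bibitem[FHV]{FHV} M. Falconi, B. Hinrichs, J. Valent\'in Mart\'in. Wave function renormalization for particle-field interactions. arXiv:2603.07045.
\bibitem[F73]{F73} J. Fr\"ohlich. On the infrared problem in a model of scalar electrons and massless, scalar bosons. \emph{Ann. Inst. H. Poincar\'e A} 19 (1973), 1--103.
\bibitem[F74]{F74} J. Fr\"ohlich. Existence of dressed one electron states in a class of persistent models. \emph{Fortschr. Phys.} 22 (1974), 159--198.
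\bibitem[GLL]{GLL} M. Griesemer, E. H. Lieb, M. Loss. Ground states in non-relativistic quantum electrodynamics. \emph{Invent. Math.} 145 (2001), 557--595.
\bibitem[Gr]{Gr} E. P. Gross. Particle-like solutions in field theory. \emph{Ann. Phys.} 19 (1962), 219--233.
\bibitem[HHS]{HHS} D. Hasler, B. Hinrichs, O. Siebert. Non-Fock ground states in the translation-invariant Nelson model revisited non-perturbatively. arXiv:2302.06998.
\bibitem[LP]{LP} G. Last, M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[LY]{LY} S. L. Lu, H.-T. Yau. Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. \emph{Comm. Math. Phys.} 156 (1993), 399--433.
\bibitem[MV]{MV} C. Mukherjee, S. R. S. Varadhan. Identification of the polaron measure I: fixed coupling regime and the central limit theorem for large times. \emph{Comm. Pure Appl. Math.} 73 (2020), 350--383.
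\bibitem[Ne]{Ne} E. Nelson. Interaction of nonrelativistic particles with a quantized scalar field. \emph{J. Math. Phys.} 5 (1964), 1190--1197.
\bibitem[Pi]{Pi} A. Pizzo. One-particle (improper) states in Nelson's massless model. \emph{Ann. Henri Poincar\'e} 4 (2003), 439--486.
\bibitem[Po23]{Po23} S. Polzer. Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron. arXiv:2206.14425.
\bibitem[Po26]{Po26} S. Polzer. Lower bound on the energy-momentum relation of the polaron. arXiv:2607.05286.
\bibitem[RS]{RS} M. Reed, B. Simon. \emph{Methods of Modern Mathematical Physics I}. Academic Press, 1980.
\bibitem[SS]{SS} B. Simon, A. D. Sokal. Rigorous entropy-energy arguments. \emph{J. Stat. Phys.} 25 (1981), 679--694.
\bibitem[Th]{Th} D. J. Thouless. Long-range order in one-dimensional Ising systems. \emph{Phys. Rev.} 187 (1969), 732--733.
\end{thebibliography}

\end{document}
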